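\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,tmargin=3truecm,bmargin=3truecm,rmargin=2.2truecm,lmargin=2.2truecm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\gR{\mathbb R}
\newcommand\gC{\mathbb C}
\newcommand\gS{\mathbb S}
\newcommand\gT{\mathbb T}
\newcommand\gZ{\mathbb Z}
\newcommand\DD{\mathcal D}
\newcommand\caH{\mathcal H}
\newcommand\algB{\mathcal B}
\newcommand\bA{\mathbf A}
\newcommand\dd{\mathrm d}
\newcommand\eps{\varepsilon}
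\newcommand\jap[1]{\langle #1\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\title{The resolvent condition for crossed product\\ extensions of spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Iochum--Masson extension of a spectral triple to a crossed product is known to be of modular type when a commutator is bounded and an integral over the group converges. We replace these two assumptions by a necessary and sufficient condition. Under a weaker commutator bound, it reduces to the properness of the conformal cocycle. Every conformal spin manifold of dimension at least three has a complete metric for which the extension by the whole conformal group is of modular type, while the $2$-sphere has none. For the affine group, we answer the open question of Iochum and Masson and prove their conjecture on the Dixmier trace.
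\end{abstract}

\tableofcontents

\section{Introduction}

Our purpose is to decide when the extension of a spectral triple built by Iochum and Masson \cite{IM} satisfies its resolvent axiom. The data are a spectral triple $(A,H,D)$ and an action of a locally compact group $G$ which rescales $D$ by a positive cocycle $p$. The crossed product acts on $L^2(G)\otimes H\otimes\gC^2$ by a representation $\pi$. This space carries a modular operator $\Theta$, given by $p$, and a Dirac operator $\DD$ with mass $\eta+\omega\Theta$. The extension is of \emph{modular type} when $\Theta\,\pi(f)(1+\DD^2)^{-s/2}$ is compact for all $s>1$ and all $f$ in the smooth algebra.

The main theorem of \cite{IM} (Theorem 2.5, with Proposition 2.10) obtains this property under two additional assumptions: $[D,p(r)]$ is bounded uniformly in $r$, and
\begin{equation}\label{IMint}
\int_G\dd r\,\Delta_G(r)^{-1}\,\norm{p(r)}^2\,\norm{[1+(\eta+\omega p(r))^2]^{-1}}^s<\infty\quad\text{for }s>1.
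\end{equation}
This is restrictive when $p$ is not scalar. On a connected manifold of finite volume, each conformal factor $p(r)$ takes the value $1$, so \eqref{IMint} fails for every non-compact group. In particular, the M\"obius group of the sphere is excluded.

Theorem \ref{main} gives a necessary and sufficient condition, with neither assumption. It has a dynamical part, a properness of $p$, and an analytic part which we call tightness. Tightness is automatic if $[D,p(r)](1+p(r))^{-1}$ is uniformly bounded. So under the commutator assumption of \cite{IM}, and under this weaker one, the exact substitute for \eqref{IMint} is that $p$ be proper.

We then return to the two families of examples of \cite{IM}. For a closed conformal group on a complete spin $n$-manifold of finite volume, $n\geq2$, we show that $\Theta^c\pi(f)(1+\DD^2)^{-s/2}$ is compact when
\[
0<c<\min(s,n/2).
\]
No bound on the commutators is needed. The range is exact for every non-compact group on a compact manifold (Theorem \ref{conformal}). Hence M\"obius groups give triples of modular type on $\gS^n$ for $n\geq3$, but not on $\gS^2$, where properness holds and tightness fails. For $n\geq3$, every conformal class contains a complete metric which works for the whole conformal group (Corollary \ref{every}). For the affine group, we show that the exponent $s=1$ is never allowed, and that $\Theta\,\pi(f)(1+\DD^2)^{-1}$ is weak trace-class with Dixmier trace proportional to the dual weight (Theorem \ref{affine}). These are the question and the conjecture left open in \cite[Section 5.1.3]{IM}.

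The construction of \cite{IM} originates in the twisted triples of Connes and Moscovici \cite{CM,Mos} and contains the triple of Matassa \cite{Mat}. Other extensions to crossed products, by discrete groups, use a length function \cite{BMR,HSWZ,AGIR} or another kind of twist \cite{Lat}. Masters and Rennie \cite{MR} study conformal actions and their descent in unbounded $KK$-theory. Deeley, Goffeng and Lorenzo \cite{DGL} obtain finite summability on crossed products from Dirac operators whose potential has a controlled gradient. These works concern other operators, and we know of no earlier improvement of the criterion \eqref{IMint}.

Several of our tools are classical. The weighted estimate of Section \ref{sec-proof} is in the spirit of the separation theorems of Everitt and Giertz \cite{EG}. Section \ref{sec-mass} combines the covering method of Rozenblum \cite{Roz} with a determinant argument going back to Carleman; see \cite{DHHK} for such determinants on Banach spaces. For the affine group we adapt the decomposition into cubes of Birman and Solomyak \cite{BS}.

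Section \ref{sec-main} contains the general criterion and its proof. Section \ref{sec-mass} proves a uniform estimate for Dirac operators whose mass is only bounded in $L^n$. The two families of examples are treated in Section \ref{sec-examples}.

\section{The modular-type condition}\label{sec-main}

\subsection{The setting and main result}

We write $\jap T=(1+T^2)^{1/2}$ and denote by $1_S$ the indicator function of a set $S$. The group $G$ is second countable and locally compact, with left Haar measure $\dd r$, and $r\to\infty$ means that $r$ leaves every compact set. We use the following part of \cite[Hypothesis 2.3]{IM}, and nothing more.

\begin{hypothesis}\label{hyp}
\begin{enumerate}
\item[(1)] $(A,H,D)$ is a spectral triple, so $a\jap D^{-1}$ is compact for $a\in A$. The algebra $A$ is dense in a $C^*$-algebra $\bA$ acting faithfully and nondegenerately on the separable space $H$.
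\item[(2)] $(\bA,G,\alpha)$ is a $C^*$-dynamical system preserving $A$, and $\alpha_r(a)=U_raU_r^*$ for a strongly continuous unitary representation $U$.
\item[(3)] $p$ is a strictly continuous map from $G$ to the positive invertible central multipliers of $\bA$, with $p(tr)=p(t)\,\alpha_t(p(r))$. There are invertible operators $z(r)$ such that
\[
p(r)=z(r)z(r)^*,\qquad U_rDU_r^*=z(r)^{*-1}\,D\,z(r)^{-1}.
\]
\item[(4)] $\algB\subset C_c(G,A)$ is a dense $*$-subalgebra of the convolution algebra $L^1(G,\bA)$, stable under $f\mapsto p^{\pm1}f$. For $f\in\algB$, the operators $f(r)z(r)$ preserve $\Dom D$, and $[D,f(r)z(r)]\,z(r)^{-1}$ is bounded uniformly in $r$.
\end{enumerate}
\end{hypothesis}

Fix real numbers $\eta$ and $\omega\neq0$, and Pauli matrices $\gamma^1,\gamma^2$. After conjugation by the unitary $r\mapsto U_r$, the objects of \cite{IM} act on $\caH=L^2(G,H\otimes\gC^2)$ by
\begin{gather*}
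(\pi(f)\xi)(r)=\int_G\dd t\,f(t)\,U_t\,\xi(t^{-1}r),\qquad(\Theta\xi)(r)=p(r)\,\xi(r),\\
(\DD\xi)(r)=\DD_r\,\xi(r),\qquad\DD_r=D\gamma^1+(\eta+\omega p(r))\,\gamma^2 .
\end{gather*}
The operators $\Theta$ and $\DD$ are selfadjoint on their direct integral domains. The twist is $\beta(f)=pf$. For $c\geq0$, $s>0$ and $f\in\algB$, put
\[
K_{c,s}(f)=\Theta^c\,\pi(f)\,\jap\DD^{-s}.
\]
This operator is closed and densely defined. The extension $(\algB,\caH,\DD,\beta)$ is a \emph{twisted spectral triple of modular type} when $K_{1,s}(f)$ is compact for all $f\in\algB$ and $s>1$. The other axioms always hold, see \cite{IM} and Section \ref{sec-about}.

\begin{definition}
A \emph{test sequence} consists of $r_k\to\infty$ in $G$ and $u_k\in\Dom D$ such that $u_k$, $Du_k$ and $p(r_k)u_k$ are bounded in $H$.

The cocycle $p$ is \emph{proper} if $\chi(p(r))\to0$ strongly as $r\to\infty$, for every $\chi\in C_c(0,\infty)$. It is \emph{$D$-proper} if $\chi(p(r_k))u_k\to0$ weakly for every such $\chi$ and every test sequence.

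The extension is \emph{tight} if, for all $f\in\algB$ and $s>1$, the operator $K_{1,s}(f)$ is bounded and $\norm{1_{(R,\infty)}(\Theta)\,K_{1,s}(f)}\to0$ as $R\to\infty$.
\end{definition}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item[(1)] The extension is of modular type if and only if $p$ is $D$-proper and the extension is tight. If $p$ is not $D$-proper, there is no pair $(c,s)$ for which all the $K_{c,s}(f)$ are compact.
\item[(2)] Suppose that each $p(r)$ preserves $\Dom D$ and that, for some constant $C$,
\begin{equation}\label{comm}
\norm{[D,p(r)]\,u}\leq C\,\norm{(1+p(r))\,u},\qquad r\in G,\ u\in\Dom D.
\end{equation}
Then the extension is of modular type if and only if $p$ is proper. In this case $K_{c,s}(f)$ is compact whenever $0<c<\min(s,3/2)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Comments:}

- A proper cocycle is $D$-proper, since $\langle\chi(p(r_k))u_k,v\rangle=\langle u_k,\bar\chi(p(r_k))v\rangle$. On a manifold, properness means that $\abs{\log p(r)}\to\infty$ locally in measure.

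- The commutator assumption of \cite{IM} is \eqref{comm} with $\norm u$ on the right-hand side. Part (2) therefore contains the main theorem of \cite{IM}. It also applies to cases where \eqref{IMint} fails, see Remark \ref{rem-final}.

- Neither condition in (1) can be dropped. When $p=1$ and $G$ is not compact, the extension is tight but $p$ is not $D$-proper. The M\"obius group of $\gS^2$ gives the opposite situation.

\begin{corollary}\label{scalar}
Suppose that $p$ is scalar. The extension is of modular type if and only if the homomorphism $p:G\to(0,\infty)$ is a proper map. The operators $K_{1,1}(f)$ are all compact if and only if $G$ is compact.
\end{corollary}

\subsection{\texorpdfstring{About $\DD$ and $\Theta$}{About D and Theta}}\label{sec-about}

By the uniform boundedness principle, $\norm{p(r)}$ and $\norm{p(r)^{-1}}=\norm{p(r^{-1})}$ are locally bounded. The cocycle relation gives
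\begin{equation}\label{twist}
\Theta^\zeta\,\pi(f)\supset\pi(p^\zeta f)\,\Theta^\zeta,\qquad\zeta\in\gC,\ f\in C_c(G,\bA).
\end{equation}
By Hypothesis \ref{hyp}-(3), $z(t)^{-1}U_t$ preserves $\Dom D$. So does $f(t)U_t$ for $f\in\algB$, and
\[
Df(t)U_t-p(t)f(t)U_tD=[D,f(t)z(t)]\,z(t)^{-1}U_t .
\]
Since $p(tr)f(t)U_t=p(t)f(t)U_t\,p(r)$, it follows that
\begin{equation}\label{transport}
\norm{\DD_{tr}\,f(t)U_t-p(t)f(t)U_t\,\DD_r}\leq C_f\,1_{\Supp f}(t),\qquad t,r\in G.
\end{equation}
Integrating in $t$, we recover from \cite{IM} that $\pi(f)$ preserves $\Dom\DD$ and that $\DD\pi(f)-\pi(\beta f)\DD$ is bounded.

The right translations $(S_r\xi)(t)=\Delta_G(r)^{-1/2}\xi(tr^{-1})$ are unitary and commute with $\pi(f)$. We will also use two consequences of the spectral theorem. Let $T$ be selfadjoint and $E(\Lambda)=1_{[-\Lambda,\Lambda]}(T)$.

- If $Y$ is bounded and $Y\jap T^{-s}$ is compact for one $s>0$, then each $YE(\Lambda)$ is compact, so $Y\jap T^{-s}$ is compact for every $s>0$.

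- If $Y$ is a closed operator with values in a Banach space, and $\norm{YE(\Lambda)}\leq C\Lambda^\sigma$ for $\Lambda\geq1$, then a dyadic summation gives $\norm{Y\jap T^{-s}}\leq C_{s,\sigma}\,C$ for $s>\sigma\geq0$.

The next lemma is a variant of \cite[Lemma 2.9]{IM}.

\begin{lemma}\label{fibre}
Let $Y=\int^\oplus Y_r$ be a bounded decomposable operator on $\caH$. Suppose that for every $a\in A$ the operators $aY_r$ are compact and $\norm{aY_r}\to0$ as $r\to\infty$. Then $\pi(f)Y$ is compact for all $f\in L^1(G,\bA)$.
\end{lemma}

\begin{proof}
By density we may take $f(t)=h(t)\alpha_t(a)$ with $h\in C_c(G)$ and $a\in A$. Then $\pi(f)Y$ has the kernel $\Delta_G(r')^{-1}h(rr'^{-1})\,U_{rr'^{-1}}\,aY_{r'}$. Restricting $r'$ to a large compact set changes the operator by a small amount in norm. The kernel is then a bounded, compactly supported, weakly measurable function with values in the separable space $\mathcal K$ of compact operators. It thus belongs to the Bochner space $L^2(G\times G,\mathcal K)$. The norm of this space dominates the operator norm. The kernels $h_1(r)h_2(r')K$ with $K\in\mathcal K$ span a dense subspace, and they define compact operators.
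\end{proof}

\subsection{The proof of the main result}\label{sec-proof}

We begin with the necessity of properness.

\begin{lemma}\label{necessary}
Suppose that, for one pair $(c,s)$, all the $K_{c,s}(f)$ are compact. For every test sequence, $\chi(p(r_k))u_k\to0$ weakly in each of the following cases:
\[
\text{\rm(a) }\chi\in C_c(0,\infty),\qquad\text{\rm(b) }c=0\text{ and }\chi=1,\qquad\text{\rm(c) }c=s=1\text{ and }\chi(x)=x.
\]
\end{lemma}

\begin{proof}
The sequence $\chi(p(r_k))u_k$ is bounded. Let $w$ be the weak limit of a subsequence. Fix $g\in\algB$, put $h=g^*\star g$, and choose $C_0$ such that $\norm{p(t^{-1})^{\pm1}}\leq C_0$ on $\Supp h$. Choose $\chi_1\geq0$ such that
\[
\abs{\chi(x)}\leq C\chi_1(\lambda x)\qquad\text{for }x>0,\ C_0^{-1}\leq\lambda\leq C_0,
\]
with $\chi_1\in C_c(0,\infty)$ in case (a) and $\chi_1=\chi$ otherwise. In all cases $\chi_1(\Theta)\pi(g^*)\jap\DD^{-1}$ is compact.

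Let $\mathbf e\in\gC^2$ be a unit vector and $\xi_k=S_{r_k}[\,t\mapsto g(t)U_tu_k\otimes\mathbf e\,]$. By \eqref{transport}, the sequence $\jap\DD\xi_k$ is bounded. Its supports leave every compact set, so it tends weakly to zero. Therefore
\[
\norm{\chi_1(\Theta)\pi(g^*)\xi_k}^2=\int_G\dd t\,\norm{\chi_1(p(tr_k))\,h(t)U_tu_k}^2\longrightarrow0 .
\]
Now $U_t^*p(tr)U_t=p(t^{-1})^{-1}p(r)$ is a product of commuting central multipliers. The choice of $\chi_1$ gives
\[
\int_G\dd t\,\norm{\alpha_{t^{-1}}(h(t))\,\chi(p(r_k))u_k}^2\longrightarrow0 .
\]
By Fatou's lemma, $\alpha_{t^{-1}}(h(t))w=0$ for almost every $t$, hence for all $t$ by continuity. At the unit $e$ of $G$ this yields
\[
0=\langle w,h(e)w\rangle=\int_G\dd t\,\norm{g(t)U_tw}^2.
\]
So $\int_G\dd t\,g(t)U_tw=0$ for all $g\in\algB$, and then for all $g\in L^1(G,\bA)$. Nondegeneracy gives $w=0$.
\end{proof}

For the converse, we avoid computing $\DD^2$, which would bring in the commutator $[D,p(r)]$.

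\begin{proposition}\label{sufficient}
Suppose that $p$ is $D$-proper. Let $f\in\algB$ be such that $K_{1,s_0}(f)$ is bounded for some $s_0\geq1$. Then $\chi(\Theta)\pi(f)\jap\DD^{-s}$ is compact for all $\chi\in C_0(0,\infty)$ and $s>0$.
\end{proposition}

\begin{proof}
We may assume that $\chi\in C_c^\infty(0,\infty)$ and $s=s_0$. Let $Q_r=(1+D^2+p(r)^2)^{1/2}$ and $Q=\int^\oplus Q_r$, so that
\[
\norm{Q_ru}^2=\norm u^2+\norm{Du}^2+\norm{p(r)u}^2.
\]
For $a\in A$, the operator $a\chi(p(r))Q_r^{-1}=\chi(p(r))\,aQ_r^{-1}$ is compact. Its norm tends to zero as $r\to\infty$. Indeed, for any test sequence,
\[
\norm{a\chi(p(r_k))u_k}^2=\big\langle a^*au_k,\abs\chi^2(p(r_k))u_k\big\rangle\longrightarrow0,
\]
because $(a^*au_k)$ is relatively compact and the second vector tends weakly to zero. By Lemma \ref{fibre}, $\pi(g)\chi(\Theta)Q^{-1}$ is compact for every $g\in L^1(G,\bA)$.

Put $Z=\pi(f)\jap\DD^{-s_0}$. Both $\Theta Z$ and $\DD Z$ are bounded, hence so is $QZ$. Thus $\pi(g)\chi(\Theta)Z$ is compact.

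It remains to remove $g$. Write $\chi(x)=\int_\gR\dd\tau\,\hat\chi(\tau)x^{i\tau}$ with $\hat\chi\in L^1(\gR)$, and let $(g_j)$ be a bounded approximate unit of $L^1(G,\bA)$. By \eqref{twist},
\[
\norm{(1-\pi(g_j))\,\chi(\Theta)\pi(f)}\leq\int_\gR\dd\tau\,\abs{\hat\chi(\tau)}\,\norm{p^{i\tau}f-g_j\star(p^{i\tau}f)}_{L^1}.
\]
This tends to zero, since $\tau\mapsto p^{i\tau}f$ is bounded and continuous in $L^1(G,\bA)$. So $\chi(\Theta)Z$ is a norm limit of compact operators.
\end{proof}

\begin{lemma}\label{weight}
Under \eqref{comm}, $K_{c,s}(f)$ is bounded for $0\leq c\leq3/2$ and $s>c$, and $p$ is $D$-proper if and only if it is proper.
\end{lemma}

\begin{proof}
Let $P=1+p(r)$. All constants below are independent of $r$. Since $\gamma^2\gamma^1$ is skew-adjoint,
\begin{equation}\label{accretive}
\re\langle\gamma^2u,\DD_ru\rangle=\langle u,(\eta+\omega p(r))u\rangle,\qquad u\in\Dom\DD_r .
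\end{equation}
Hence $\norm{P^{1/2}u}^2\leq C(\abs{\langle\gamma^2u,\DD_ru\rangle}+\norm u^2)$. Apply this inequality to $Pu$, and use \eqref{comm} together with $\DD_rPu=P\DD_ru+\gamma^1[D,P]u$. We obtain
\[
\norm{P^{3/2}u}^2\leq C\big(\norm{P^{3/2}u}\,\norm{P^{1/2}\DD_ru}+\norm{Pu}^2\big).
\]
As $\norm{Pu}^2\leq\norm{P^{3/2}u}\,\norm{P^{1/2}u}$, this gives $\norm{P^{3/2}u}\leq C(\norm{P^{1/2}\DD_ru}+\norm{P^{1/2}u})$.

Let $E_r(\Lambda)=1_{[-\Lambda,\Lambda]}(\DD_r)$ with $\Lambda\geq1$. Its range is stable under $\DD_r$, so we get successively
\[
\norm{P^{1/2}E_r(\Lambda)}\leq C\Lambda^{1/2},\qquad\norm{P^{3/2}E_r(\Lambda)}\leq C\Lambda^{3/2}.
\]
H\"older's inequality gives $\norm{P^cE_r(\Lambda)}\leq C\Lambda^c$ for $0\leq c\leq3/2$. Therefore $\Theta^c\jap\DD^{-s}$ is bounded for $s>c$, and so is $K_{c,s}(f)$ by \eqref{twist}.

Suppose now that $p$ is $D$-proper, and let $v\in\Dom D$. For each $r$ the commutator $[D,P]$ is bounded, so $P^{-1}$ preserves $\Dom D$, by a Neumann series. The vector $u=P^{-1}v$ satisfies $PDu=Dv-[D,P]u$, whence $\norm{Du}\leq\norm{Dv}+C\norm v$. Thus $(1+p(r_k))^{-1}v$ defines a test sequence for every $r_k\to\infty$. Using the function $(1+x)\abs{\chi(x)}^2$, we find $\langle v,\abs\chi^2(p(r_k))v\rangle\to0$. So $p$ is proper.
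\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The necessity of $D$-properness, for any pair $(c,s)$, is Lemma \ref{necessary}-(a). Tightness is necessary because $1_{(R,\infty)}(\Theta)\to0$ strongly. Conversely, assume both conditions. For $c>0$, the function $x^c$ agrees on $(0,R]$ with an element of $C_0(0,\infty)$. By Proposition \ref{sufficient}, $1_{(0,R]}(\Theta)K_{c,s}(f)$ is compact. For $c=1<s$, tightness says that these operators converge in norm to $K_{1,s}(f)$.

(2) For $0<c<c'<\min(s,3/2)$, Lemma \ref{weight} gives
\[
\norm{1_{(R,\infty)}(\Theta)K_{c,s}(f)}\leq R^{c-c'}\norm{K_{c',s}(f)}\longrightarrow0 .
\]
In particular the extension is tight. The assertions follow from Lemma \ref{weight} and the proof of (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{scalar}]
The first assertion is Theorem \ref{main}-(2). If $G$ is compact, $K_{1,1}(f)$ is compact by Lemma \ref{fibre} and \eqref{twist}. Conversely, suppose that all the $K_{1,1}(f)$ are compact and that $r_k\to\infty$. Lemma \ref{necessary}-(c), with $u_k=(1+p(r_k))^{-1}v$ and $0\neq v\in\Dom D$, gives $p(r_k)\to0$. The same holds for $p(r_k^{-1})=p(r_k)^{-1}$, which is absurd.
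\end{proof}

\section{\texorpdfstring{Dirac operators with a mass bounded in $L^n$}{Dirac operators with a mass bounded in Ln}}\label{sec-mass}

On an $n$-manifold of finite volume, the conformal factors are bounded in $L^n$. This norm is critical for the Dirac operator and it is not small, so a Neumann series is not available. We use the sign of the mass instead.

\begin{lemma}\label{carleman}
Let $T$ be an operator on a complex Banach space, with $\norm T\leq C_1$. Suppose that $\norm{T-F}\leq1/4$ for some $F$ of rank at most $N$, and that $1+\zeta T$ is invertible when $\re\zeta>0$. Then $\norm{(1+T)^{-1}}$ is bounded by a constant depending only on $C_1$ and $N$.
\end{lemma}

\begin{proof}
Put $S=T-F$. For $\abs\zeta<2$ we have
\[
1+\zeta T=(1+\zeta S)(1+F_\zeta),\qquad F_\zeta=\zeta(1+\zeta S)^{-1}F,
\]
where $F_\zeta$ has rank at most $N$ and norm at most $C_2=4C_1+1$. The function $d(\zeta)=\det(1+F_\zeta)$ is holomorphic, bounded by $(1+C_2)^N$, and $d(0)=1$. It has no zero in the connected open set
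\[
\{\abs\zeta<2\}\cap\big(\{\re\zeta>0\}\cup\{\abs\zeta<1/C_1\}\big),
\]
which contains $0$ and $1$. Harnack's inequality, applied to the nonnegative harmonic function $N\log(1+C_2)-\log\abs d$, bounds $\abs{d(1)}$ from below in terms of $C_1$ and $N$.

Let $\lambda_i$ be the eigenvalues of $F_1$ on its range, with algebraic multiplicity. The polynomial $q(x)=x\prod_i(x-\lambda_i)$ annihilates $F_1$, and $\abs{q(-1)}=\abs{d(1)}$. Hence $(1+F_1)^{-1}=-q(-1)^{-1}\tilde q(F_1)$, where $\tilde q(x)=(q(x)-q(-1))/(x+1)$. The degree and the coefficients of $\tilde q$ are bounded in terms of $C_1$ and $N$, and $\norm{(1+S)^{-1}}\leq4/3$.
\end{proof}

\begin{lemma}\label{torus}
Let $D$ be the Dirac operator of any metric on $\gT^n=\gR^n/\gZ^n$, with trivialized spinor bundle, and let $L=D\gamma^1+\omega\gamma^2$. For $1<m<n$ and $B>0$, there is a constant $C$ such that
\[
\norm u_{W^{1,m}}\leq C\,\norm{(L+\omega V\gamma^2)u}_{L^m}
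\]
for all $u\in W^{1,m}$ and all bounded measurable $V\geq0$ with $\norm V_{L^n}\leq B$.
\end{lemma}

\begin{proof}
The operator $L$ is elliptic and $L^2=D^2+\omega^2$, so $L:W^{1,m}\to L^m$ is an isomorphism. We have $L+\omega V\gamma^2=(1+T)L$ with $T=\omega V\gamma^2L^{-1}$. We check the assumptions of Lemma \ref{carleman} on $L^m$, uniformly in $V$. Let $1/m^*=1/m-1/n$.

By the H\"older and Sobolev inequalities, $\norm T\leq CB$.

Let $\re\zeta>0$ and $(L+\zeta\omega V\gamma^2)u=0$ with $u\in W^{1,m}$. Since $V$ is bounded, elliptic regularity gives $u\in W^{1,2}$. As in \eqref{accretive}, we get $\int(1+V\re\zeta)\abs u^2=0$, so $u=0$. Since $T$ is compact, $1+\zeta T$ is invertible.

Finally, extend $V$ periodically to $\gR^n$ and let $0<\delta<1$. Each $x\in[0,1]^n$ is the center of a cube on which the Lebesgue integral of $(1+V)^n$ equals $\delta^n$. Its side is at most $\delta$. By the Besicovitch covering theorem, some of these cubes $Q_j$ cover $[0,1]^n$, with multiplicity bounded in terms of $n$. Their number is thus at most $C(1+B)^n\delta^{-n}$. Choose a measurable partition of $[0,1)^n$ into sets $E_j\subset Q_j$, and let $\Pi u$ be equal on $E_j$ to the mean $u_j$ of $u$ over $Q_j$. The Sobolev--Poincar\'e inequality is scale invariant, so
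\[
\norm{V(u-\Pi u)}_{L^m}^m\leq\sum_j\norm V_{L^n(Q_j)}^m\norm{u-u_j}_{L^{m^*}(Q_j)}^m\leq C\delta^m\norm{\nabla u}_{L^m}^m .
\]
Hence $F=\omega V\gamma^2\Pi L^{-1}$ satisfies $\norm{T-F}\leq1/4$ for a value of $\delta$ independent of $V$. Its rank is bounded independently of $V$.
\end{proof}

For $\kappa<n/2$, define $q(\kappa)$ by $1/q(\kappa)=1/2-\kappa/n$.

\begin{proposition}\label{sobolev}
Let $M$ be a complete spin manifold of dimension $n\geq2$, and let $K\subset M$ be compact. Let $V$ range over a family of smooth bounded nonnegative functions which is bounded in $L^n(M)$, and put $\DD_V=D\gamma^1+(\eta+\omega V)\gamma^2$. If $0\leq\kappa<n/2$ and $s>\kappa$, then
\[
\sup_V\,\norm{\jap{\DD_V}^{-s}}_{L^2(M)\to L^{q(\kappa)}(K)}<\infty .
\]
\end{proposition}

\begin{proof}
Each point of $M$ has a neighborhood isometric to a ball in $\gT^n$, for some metric on the torus. Let $\chi$ be a cutoff function supported in such a neighborhood, and apply Lemma \ref{torus} to $\chi u$, with the mass $V1_{\Supp\chi}$. By the Sobolev inequality and a finite covering, for $1<m<n$ and smooth $u$,
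\begin{equation}\label{local}
\norm u_{L^{m^*}(K)}\leq C\big(\norm{\DD_Vu}_{L^m(K')}+\norm u_{L^m(K')}\big).
\end{equation}
Here $K'$ is a compact neighborhood of $K$, and $C$ is independent of $V$.

It suffices to prove, for every compact $K$ and every $\sigma>\kappa$, that
\begin{equation}\label{bernstein}
\norm u_{L^{q(\kappa)}(K)}\leq C\Lambda^\sigma\norm u_{L^2}\qquad\text{if }\Lambda\geq1\text{ and }u=1_{[-\Lambda,\Lambda]}(\DD_V)\,u .
\end{equation}
Such a $u$ is smooth by elliptic regularity.

Suppose first that $\kappa<1$. Choose $\kappa'\in(\kappa,1)$ with $\kappa/\kappa'<\sigma$. The exponent $m=q(\kappa'-1)$ lies in $(1,2)$ and $m^*=q(\kappa')$. So \eqref{local} gives $\norm u_{L^{q(\kappa')}(K)}\leq C\Lambda\norm u_{L^2}$. Interpolation with the $L^2$ norm gives \eqref{bernstein} with the exponent $\kappa/\kappa'$.

If $1\leq\kappa<n/2$, then $m=q(\kappa-1)$ lies in $[2,n)$. Use \eqref{local}, and apply \eqref{bernstein} for $\kappa-1$ and $\sigma-1$ on $K'$ to both $u$ and $\DD_Vu$. The result follows by induction on the integer part of $\kappa$.
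\end{proof}

\section{Examples}\label{sec-examples}

\subsection{\texorpdfstring{The affine group $\gR\ltimes\gR$}{The affine group}}

In \cite[Section 5.1]{IM}, $G=\gR$ acts on $\bA=C^*(\gR)$, which is represented by convolution on $H=L^2(\gR,\dd y)$. One has
\[
(Du)(y)=y\,u(y),\qquad(U_au)(y)=e^{a/2}u(e^ay),\qquad p(a)=e^{-a}.
\]
The algebra $\algB$ consists of the Schwartz functions $f(a)(y)$ with compact support in $a$. The dual weight is $\hat\varphi(f)=f(0)(0)$. We denote singular values by $\mu_k$.

\begin{theorem}\label{affine}
Let $f\in\algB$ and $c,s>0$.
\begin{enumerate}
\item[(1)] If $c\geq s$ and $f\neq0$, then $K_{c,s}(f)$ is not compact.
\item[(2)] If $c<s$, then $\mu_k(K_{c,s}(f))=O(k^{c-s})$. In particular $\Theta\,\pi(f)(1+\DD^2)^{-s/2}$ is trace-class for $s>2$ and weak trace-class for $s=2$.
\item[(3)] Every Dixmier trace of $\Theta\,\pi(f)(1+\DD^2)^{-1}$ equals $\frac{2\pi}{\abs\omega}\,\hat\varphi(f)$.
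\end{enumerate}
\end{theorem}

\begin{proof}
Give $\gR^2$ the group law $(a,y)(a',y')=(a+a',y+e^{-a}y')$, for which $\dd a\,\dd y$ is right invariant. Up to the factor $\gC^2$, the operator $K_{c,s}(f)$ is $T=X\,m$ on $L^2(\gR^2)$. Here $X$ has the kernel $F(xx'^{-1})$ with $F(a,y)=e^{-(c+1/2)a}f(a)(y)$, and $m$ is the multiplication by
\[
m=u^c\,[1+y^2+(\eta+\omega u)^2]^{-s/2}\asymp u^c(1+u+\abs y)^{-s},\qquad u=e^{-a}.
\]
The plane is tiled by the sets
\[
Q_{jl}=\{j\leq a<j+1,\ l\leq e^{a-j}y<l+1\}=Q_{00}\cdot(j,l),\qquad j,l\in\gZ.
\]
They have equal measure, and $\sup_{Q_{jl}}m\leq C\inf_{Q_{jl}}m$. Since $X$ commutes with right translations, the operators $X1_{Q_{jl}}$ are unitarily equivalent. They belong to every Schatten class $\mathcal L^q$, $q>0$, because $X\chi$ has a Schwartz kernel for $\chi\in C_c^\infty(\gR^2)$.

(1) If $f\neq0$, then $X\neq0$, so $X1_{Q_{00}}\neq0$. For $c\geq s$, the function $m$ is bounded below by some $\delta>0$ on all the $Q_{j0}$ with $j\leq0$. Hence $\norm{T1_{Q_{j0}}}\geq\delta\norm{X1_{Q_{00}}}$, although $1_{Q_{j0}}\to0$ strongly as $j\to-\infty$.

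(2) Let $d=1/(s-c)$ and let $\nu(\lambda)$ be the measure of $\{m>\lambda\}$. The measure is $u^{-1}\dd u\,\dd y$, and the substitution $(u,y)\mapsto\lambda^{-d}(u,y)$ shows that $\lambda^d\nu(\lambda)$ is the measure of
\[
\big\{u^c\,[\lambda^{2d}+y^2+(\lambda^d\eta+\omega u)^2]^{-s/2}>1\big\}.
\]
These sets lie in a fixed set $\{Cu^c>(u+\abs y)^s\}$, which has finite measure since $0<c<s$. Thus $\nu(\lambda)\leq C\lambda^{-d}$. For $(c,s)=(1,2)$, dominated convergence gives
\begin{equation}\label{volume}
\lim_{\lambda\to0}\lambda\,\nu(\lambda)=2\int_0^{\omega^{-2}}\frac{\dd u}u\,\sqrt{u-\omega^2u^2}=\frac\pi{\abs\omega}.
\end{equation}
Fix $0<q<\min(1,d)$ and put $T_\lambda=T\,1_{\{m>\lambda\}}$. Then $\norm{T-T_\lambda}\leq C\lambda$. Summing over the tiles with the inequality $\norm{S+S'}_q^q\leq\norm S_q^q+\norm{S'}_q^q$ of \cite{McC}, we get
\[
\norm{T_\lambda}_q^q\leq C\int_{\{m>\lambda/C\}}m^q\leq C\lambda^{q-d}.
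\]
For $\lambda=N^{-1/d}$ this yields
\begin{equation}\label{singular}
\mu_k(T_\lambda)\leq C\lambda\,(N/k)^{1/q},
\end{equation}
and therefore $\mu_N(T)\leq CN^{-1/d}$.

(3) Now $d=1$. Let $S$ be the real or the imaginary part of $T$, and $S_N$ the corresponding part of $T_{1/N}$. We have $\norm{S-S_N}\leq C/N$, and $\sum_{k>N}\mu_k(S_N)\leq C$ by \eqref{singular}. By the min-max principle, the positive and negative parts $S^\pm$ satisfy
\[
\sum_{k\leq N}\big(\mu_k(S^+)-\mu_k(S^-)\big)=\Tr S_N+O(1).
\]
The set $\{m>1/N\}$ is bounded, so $\Tr T_{1/N}$ is the integral of the kernel over the diagonal. By \eqref{volume},
\[
\Tr T_{1/N}=F(0,0)\int_{\{m>1/N\}}m=\frac\pi{\abs\omega}\,\hat\varphi(f)\log N+o(\log N).
\]
Every Dixmier trace of $T$ is thus $\pi\hat\varphi(f)/\abs\omega$, and the factor $\gC^2$ doubles this value.
\end{proof}

\subsection{The conformal group of a Riemannian manifold}

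Let $(M,g)$ be a connected complete spin manifold of dimension $n\geq2$, with Dirac operator $D$. Let a Lie group $G$ act smoothly on the right by conformal maps $\phi_r$, the action being lifted to the spinors. As in \cite[Section 5.3]{IM},
\begin{equation}\label{covariance}
\phi_r^*g=p(r)^2g,\qquad\abs{U_ru}=p(r)^{n/2}\,\abs u\circ\phi_r,\qquad U_rDU_r^*=p(r)^{-1/2}D\,p(r)^{-1/2}.
\end{equation}
Take $A=C_c^\infty(M)$, $\algB=C_c^\infty(G\times M)$ and $z=p^{1/2}$. Hypothesis \ref{hyp} then amounts to the local boundedness of $r\mapsto\sup_M\abs{\log p(r)}$, which is automatic for compact $M$. We assume it throughout.

We call the action \emph{closed} if the map $r\mapsto\phi_r$ from $G$ to the conformal group $\Conf(M)$ is proper. This covers closed subgroups and their spin double covers. Closedness is necessary for the extension to be of modular type. Indeed, if $r_k\to\infty$ and $\phi_{r_k}$ converges, then $p(r_k)$ converges locally uniformly to a positive function, and a constant test sequence shows that $p$ is not $D$-proper.

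\begin{theorem}\label{conformal}
Suppose that $M$ has finite volume and that the action is closed.
\begin{enumerate}
\item[(1)] The operators $K_{c,s}(f)$ are compact when $0<c<\min(s,n/2)$. In particular, the extension is of modular type if $n\geq3$.
\item[(2)] If $M$ is compact and $G$ is not, then for every other pair $c\geq0$, $s>0$, some $K_{c,s}(f)$ is not compact. In particular, the extension is not of modular type if $n=2$.
\end{enumerate}
\end{theorem}

We use the theorem of Ferrand \cite{Fer}: unless $M$ is conformally equivalent to $\gS^n$ or $\gR^n$, the group $\Conf(M)$ acts properly on $M$ and preserves a metric in the conformal class. In the two exceptional cases, $\Conf(M)$ is a closed subgroup of the M\"obius group.

A M\"obius map of $\gS^n\subset\gR^{n+1}$ extends to the unit ball. On the sphere it has the form (see \cite{Ahl})
\[
\phi(x)=b'+\eps\,O\,\frac{x-b}{\abs{x-b}^2},\qquad b=\phi^{-1}(0),\quad b'=\phi(0),\quad\eps=1-\abs b^2=1-\abs{b'}^2,
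\]
with $O$ orthogonal. Its conformal factor for the round metric is $\eps\abs{x-b}^{-2}$. If $r_k\to\infty$, then $\eps_k\to0$, and along a subsequence $b_k\to x_0$ and $b'_k\to y_0$ with $x_0,y_0\in\gS^n$. The formula, applied to $\phi_{r_k}$ and to its inverse, gives the following facts.
\begin{enumerate}
\item[(M1)] $\phi_{r_k}\to y_0$ in $C^\infty_{\rm loc}(\gS^n\setminus\{x_0\})$.
\item[(M2)] If $M=\gS^n$, with any metric $g$ in the round class, then $p(r_k)\asymp\eps_k\abs{x-b_k}^{-2}$. Moreover $p(r_k)/\eps_k$ converges in $C^\infty_{\rm loc}(\gS^n\setminus\{x_0\})$ and $p(r_k^{-1})/\eps_k$ converges in $C^\infty_{\rm loc}(\gS^n\setminus\{y_0\})$, both to positive functions.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{conformal}-(1)]
We have $\int_Kp(r)^n=\vol(\phi_r(K))$, so $p(r)$ is bounded in $L^n(M)$. Let $r_k\to\infty$. If $\Conf(M)$ acts properly, then $\vol(\phi_{r_k}(K))\to0$ for every compact $K$, because the volume is finite. In the exceptional cases, the volume is a finite measure on $\gS^n$ without atoms. By (M1), the same limit then holds along a subsequence for compact $K\subset M\setminus\{x_0\}$. So $p(r)\to0$ in measure as $r\to\infty$, and consequently
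\begin{equation}\label{decay}
\norm{p(r)}_{L^m}\longrightarrow0\qquad\text{for }0<m<n.
\end{equation}
Given $f\in\algB$, choose $a\in A$ such that $f(t)U_ta=f(t)U_t$ for all $t$. Choose $\kappa$ with $c<\kappa<\min(s,n/2)$. The operator $Y_r=a\,p(r)^c\jap{\DD_r}^{-s}$ is compact for each $r$. By H\"older's inequality and Proposition \ref{sobolev},
\[
\norm{Y_r}\leq C\,\norm{p(r)^c}_{L^{n/\kappa}}=C\,\norm{p(r)}^c_{L^{nc/\kappa}}.
\]
This is bounded, and tends to zero by \eqref{decay}. By \eqref{twist}, $K_{c,s}(f)=\pi(p^cf)\int^\oplus Y_r$, which is compact by Lemma \ref{fibre}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conformal}-(2)]
By Ferrand's theorem, $M=\gS^n$ with a metric in the round class. Suppose that all the $K_{c,s}(f)$ are compact, and fix $r_k\to\infty$ satisfying (M1) and (M2). Since $p(r)$ is bounded in $L^2$, any smooth spinor defines a constant test sequence. Lemma \ref{necessary}-(b) therefore gives $c>0$. We must prove that $c<s$ and $c<n/2$.

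Let $L=D\gamma^1+\omega\gamma^2$. By \eqref{covariance},
\begin{equation}\label{intertwine}
(\DD_r-\eta\gamma^2)\,p(r)^{-1/2}U_r=p(r)^{1/2}U_r\,L .
\end{equation}
Fix $q>n$. The operator $L^{-1}$ maps $L^q$ continuously onto $W^{1,q}\subset C^0$, and the smooth spinors vanishing near $y_0$ are dense in $L^q$. So there is a smooth $\psi$ with $\psi(y_0)\neq0$ such that $w=L\psi$ vanishes near $y_0$. Note that $w\neq0$.

\smallskip
\emph{Step 1: reduction to the fibres.} Take $h\in C_c^\infty(G)$ nonnegative and nonzero, and put $f=h\,p^{1/2}\in\algB$. Define
\[
\zeta_k^h=\eps_k^{1/2-c}\,S_{r_k}\big[\,t\mapsto h(t)\,p(tr_k)^{1/2}U_{tr_k}w\,\big].
\]
The cocycle relation gives $\pi(f)\zeta_k^h=\zeta_k^{h*h}$. We have $U_r^*p(r)U_r=p(r^{-1})^{-1}$, and $p(r_k^{-1}t^{-1})\asymp\eps_k$ on $\Supp w$, uniformly for $t\in\Supp h$. Hence $\Theta^{-c}\zeta_k^h$ is bounded in $\caH$. Its supports leave every compact set, so it tends weakly to zero. Applying the compact operator $K_{c,s}(f^*)^*$, we get $\jap\DD^{-s}\zeta_k^{h*h}\to0$ in norm. Thus there are $t_k$ in the compact set $\Supp(h*h)$ such that
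\begin{equation}\label{small}
\norm{\jap{\DD_{r_k}}^{-s}\,p(r_k)^{1/2}U_{r_k}w}=o(\eps_k^{c-1/2})
\end{equation}
holds with $t_kr_k$ in place of $r_k$. Since $\phi_{t_kr_k}=\phi_{r_k}\circ\phi_{t_k}$, this replacement moves $b'_k$ by a bounded hyperbolic distance. It leaves $y_0$ unchanged and multiplies $\eps_k$ by a factor bounded above and below. After renaming the sequence and passing to a subsequence, we have \eqref{small}, (M1) and (M2), possibly with a new point $x_0$. Write $p_k=p(r_k)$ and $\DD_k=\DD_{r_k}$.

\smallskip
\emph{Step 2: $c<s$.} Let $v_k=p_k^{-1/2}U_{r_k}w$. By \eqref{intertwine},
\[
U_{r_k}^*v_k=p(r_k^{-1})^{1/2}w,\qquad U_{r_k}^*\DD_kU_{r_k}=p(r_k^{-1})^{-1/2}L\,p(r_k^{-1})^{-1/2}+\eta\gamma^2 .
\]
By (M2), the differential operator $\eps_kU_{r_k}^*\DD_kU_{r_k}$ has coefficients bounded in $C^\infty$ near $\Supp w$. Hence $\norm{\jap{\DD_k}^jv_k}\leq C_j\,\eps_k^{1/2-j}$ for integers $j\geq0$, and then for real $j\geq0$ by interpolation. With \eqref{small}, this gives
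\[
\norm w^2=\langle p_k^{1/2}U_{r_k}w,v_k\rangle=o(\eps_k^{c-s}).
\]
Therefore $c<s$.

\smallskip
\emph{Step 3: $c<n/2$.} Suppose that $c\geq n/2$, and put $\Gamma_k=\eps_k^{(1-n)/2}p_k^{-1/2}U_{r_k}\psi$. By \eqref{intertwine} and \eqref{small},
\begin{equation}\label{green}
(\DD_k-\eta\gamma^2)\Gamma_k=\eps_k^{(1-n)/2}p_k^{1/2}U_{r_k}w,\qquad\norm{\jap{\DD_k}^{-s}(\DD_k-\eta\gamma^2)\Gamma_k}\longrightarrow0 .
\end{equation}
By \eqref{covariance} and (M2),
\[
\abs{\Gamma_k(x)}\asymp\abs{x-b_k}^{1-n}\,\abs{\psi(\phi_{r_k}(x))}.
\]
So $\Gamma_k$ is bounded in $L^m$ for every $m<n/(n-1)$. On a compact subset of $\gS^n\setminus\{x_0\}$, the spinor $U_{r_k}w$ vanishes for large $k$ by (M1), so $\Gamma_k$ and $D\Gamma_k$ are bounded there. By elliptic regularity, a subsequence converges locally uniformly on $\gS^n\setminus\{x_0\}$ to a spinor $\Gamma$, and
\begin{equation}\label{pole}
\abs{\Gamma(x)}\asymp\abs{x-x_0}^{1-n}
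\end{equation}
because $\psi(y_0)\neq0$. The $L^m$ bounds imply that the convergence also holds in $L^{q'}$, where $q'<n/(n-1)$ is the exponent conjugate to $q$.

Let $v$ be smooth and vanish near $x_0$, and put $u_k=(\DD_k+i)^{-1}v$. By (M2), $\DD_k^jv$ is bounded in $L^2$ for each $j$, and hence so is $\jap{\DD_k}^ju_k$. By Proposition \ref{sobolev}, $u_k$ is bounded in $L^q$. Since $q'<n$, \eqref{decay} gives $p_ku_k\to0$ in $L^1$. Thus $u_k$ converges weakly in $L^q$ to $u=(D\gamma^1+\eta\gamma^2+i)^{-1}v$. From \eqref{green} we obtain
\[
0=\lim_k\langle(\DD_k-\eta\gamma^2)\Gamma_k,u_k\rangle=\lim_k\langle\Gamma_k,v-(i+\eta\gamma^2)u_k\rangle=\langle\Gamma,D\gamma^1u\rangle .
\]
These $v$ are dense in $L^q$, so the corresponding $u$ are dense in $W^{1,q}$. Hence $D\Gamma=0$ on $\gS^n$ in the sense of distributions, and $\Gamma$ is smooth. This contradicts \eqref{pole}.
\end{proof}

Theorems \ref{main} and \ref{conformal} together cover all conformal classes in dimension at least three.

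\begin{corollary}\label{every}
Every connected Riemannian spin manifold of dimension $n\geq3$ has a complete conformally equivalent metric for which every closed conformal action satisfies Hypothesis \ref{hyp} and gives an extension of modular type. This is false for $\gS^2$.
\end{corollary}

\begin{proof}
For $\gS^n$, both assertions follow from Theorem \ref{conformal}.

For $\gR^n$, take $g=[\jap x\log(e\jap x)]^{-2}\,\dd x^2$, where $\jap x=(1+\abs x^2)^{1/2}$. This metric is complete and has finite volume. The conformal maps are similarities, so $\jap{\phi_r(x)}\asymp\jap x$ locally uniformly in $r$. Hypothesis \ref{hyp} holds, and Theorem \ref{conformal} applies.

In all other cases, $\Conf(M)$ acts properly and preserves a metric $g_0$ of the class. We may take $g_0$ complete: for a proper smooth action of a Lie group, every invariant metric is conformal to a complete invariant one \cite{Kan}. Fix $o\in M$. Smoothing the distance $d_0$ of $g_0$ as in \cite{GW}, choose a smooth function $\ell$ with $\abs{\ell-d_0(o,\cdot)}\leq1$ and $\abs{\dd\ell}_{g_0}\leq2$. The metric $g=e^{2\ell}g_0$ is complete, and $p(r)=e^{\ell\circ\phi_r-\ell}$. Therefore
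\[
\abs{\log p(r)}\leq d_0(o,\phi_r(o))+2,\qquad\abs{\dd\log p(r)}_g\leq4e .
\]
The first bound gives Hypothesis \ref{hyp} and the second gives \eqref{comm}. Since the action is closed and $\Conf(M)$ acts properly, $p(r)\to\infty$ uniformly on compact sets as $r\to\infty$. So $p$ is proper, and Theorem \ref{main}-(2) applies.
\end{proof}

\begin{remark}\label{rem-final}
For each of these metrics, every $p(r)$ takes a value in $[e^{-2},e^2]$. The integrand of \eqref{IMint} is then at least a positive multiple of $\Delta_G(r)^{-1}$, and the integral diverges for every non-compact $G$.

On $\gS^2$ the cocycle is proper by \eqref{decay}, so it is tightness which fails for non-compact $G$. In particular, $\Theta^c\jap\DD^{-c}$ is then unbounded for every $c>1$: otherwise interpolation and the proof of Theorem \ref{main}-(2) would give tightness. Thus \cite[Lemma 2.7]{IM}, which asserts this boundedness in general, needs an additional assumption. We have not used that lemma.
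\end{remark}

\section{Perspectives}

Tightness is an analytic condition. We have verified it under \eqref{comm} and for closed conformal actions of finite volume in dimension at least three, and the $2$-sphere shows that it does not follow from properness. We do not know whether it can be expressed, for unital triples, through the operators $p(r)\jap D^{-s}$ alone.

Among surfaces, the proof of Corollary \ref{every} covers all conformal classes except $\gS^2$, where the statement is false, and the Euclidean plane, which we leave undecided. We also leave open the summability of the triples on $\gS^n$. For a Kleinian group, one expects it to involve the critical exponent.

\end{document}
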